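# Finding a shortest long even hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an even integer $\ell\ge4$. Cook and Seymour showed that time $\mathcal O(|G|^{9\ell+3})$ suffices to decide whether a graph $G$ has an even hole of length at least $\ell$. We lower the exponent to $4\ell+25$, and to $13\ell/4+\mathcal O(\sqrt\ell)$ for large $\ell$. Within the same time, our algorithm returns a shortest such hole.

## 1 Introduction

### 1.1 Definitions

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. For a path $P$, we write $\|P\|$ for its length (its number of edges) and $P^*$ for its set of interior vertices. Two vertex sets or subgraphs are *anticomplete* if they are disjoint and no edge joins them. A *hole* is an induced cycle with at least four vertices.

An even integer $\ell\ge4$ is fixed throughout, and a hole is *long* if its length is at least $\ell$. Since we look for even holes, an odd threshold can be rounded up.

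### 1.2 Overview

Cook's thesis [7] presents an algorithm, obtained with Seymour, that detects a long even hole in time $\mathcal O(|G|^{108\ell-22})$. Their journal paper [8] achieves $\mathcal O(|G|^{9\ell+3})$, the best earlier bound that we know of. We improve this for every even $\ell\ge6$.

Those algorithms stop when they meet a configuration, such as a long theta, that guarantees some long even hole. They therefore do not determine the minimum length of one. To our knowledge, ours is the first polynomial-time algorithm that does so when $\ell\ge6$.

| | Output | Exponent of the running time |
|---|---|---|
| Cook [7] | existence | $108\ell-22$ |
| Cook and Seymour [8] | existence | $9\ell+3$ |
| This paper | a shortest long even hole | $\min\{4\ell+25,\ 13\ell/4+\mathcal O(\sqrt\ell)\}$ |

### 1.3 Related work

For $\ell=4$, the first polynomial-time test is due to Conforti, Cornuéjols, Kapoor and Vušković [6]. Chudnovsky, Kawarabayashi and Seymour [3] found one that needs no decomposition theorem, and Lai, Lu and Thorup [9] reached time $\mathcal O(|G|^9)$. Cheong and Lu [1] found a shortest even hole in time $\mathcal O(|G|^{31})$, which Chiu, Lai and Lu [2] reduced to $\mathcal O(|G|^{23})$. We do not improve these bounds for $\ell=4$.

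Chudnovsky, Scott and Seymour [4] detect long odd holes in time $\mathcal O(|G|^{20\ell+40})$. Hajebi showed that detecting long holes of a given parity is W[1]-hard with parameter $\ell$ (see [8]), so an exponent independent of $\ell$ is not expected.

Our proofs are self-contained, but several ideas come from this work.

- Breaking ties by weights is taken from [8].
- Lemma 3.2 is a variant of the jewel tests in [4, 8].
- Using one shortcut of an even hole to control the others, and separating "shallow" from "clear" shortcuts, go back to [3]; see also [1].
- Cleaning by means of a major vertex with a longest gap comes from [5] and is used in [7]. Lemma 7.1(i) extends a lemma of [7] from single vertices to paths.

The main new ingredients are the trap of Section 4, the corridors of Section 5, and Lemma 7.1(iii) with its use in Theorem 7.2.

## 2 Technical overview

We prove the following.

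**Theorem 2.1.** *For every even $\ell\ge4$ there is an algorithm that performs as follows.*

- **Input:** *A graph $G$.*
- **Output:** *A shortest even hole of length at least $\ell$ in $G$, or a report that none exists.*
- **Running time:** *$\mathcal O(|G|^{f(\ell)})$, where $f(\ell)\le4\ell+25$ and $f(\ell)\le13\ell/4+\mathcal O(\sqrt\ell)$.*

The constant in the running time may depend on $\ell$. The constant in $\mathcal O(\sqrt\ell)$ is absolute.

Number the vertices of $G$ from $1$ and give the $i$th vertex weight $1+2^{-i}$. Different vertex sets have different weights, and a smaller set is lighter than a larger one. A *lightest path* of an induced subgraph $H$ is a path of minimum weight among the paths of $H$ with the same ends. It is induced, it is determined by its ends, and its subpaths are lightest paths of $H$. Dijkstra's algorithm computes it in time $\mathcal O(|G|^3)$, including the arithmetic.

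In Sections 3–7 we assume that $G$ has a long even hole, and $C$ denotes the lightest one. We constantly use the consequence that **every long hole lighter than $C$ is odd**.

As in [7], *guessing* means trying all possibilities. We *find* an object *at cost $c$* if we compute it in time $\mathcal O(|G|^3)$ from at most $c$ correctly guessed vertices and a number of correctly guessed bits bounded in terms of $\ell$. The bits tell us, for example, which case of a proof applies and which role each vertex plays. An object already found is *known*. Our task is to find $C$ at low cost, and the plan is as follows.

- We first dispose of the cases in which $C$ is short, or has a shortcut of one of two simple kinds.
- At cost $3\ell+5$, we remove all vertices whose neighbors on $C$ are spread out, apart from those of one special type.
- At cost $14$, we then reconstruct $C$ from lightest paths.

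These steps can be obstructed by paths that we call prism rungs. When we first meet one, we use it to set a trap that eliminates every later obstruction of this kind. The trap is paid for only once. It costs $\ell+3$, or $\ell/4+\mathcal O(\sqrt\ell)$ with some preparation. No separate test for thetas or prisms is needed.

## 3 The easy configurations

An *arc* is a path of $C$. If $Q$ is an arc of positive length, $\overline Q$ is the other arc with the same ends. If those ends are non-adjacent, a *bypass* of $Q$ is an induced path $X$ between them such that $X$ is lighter than $Q$ and $X^*$ is anticomplete to $\overline Q^{\,*}$. Then $X\cup\overline Q$ is a hole lighter than $C$.

**Lemma 3.1.** *Let $Q_1,Q_2$ be edge-disjoint arcs with bypasses $X_1,X_2$ whose interiors are anticomplete. Then*
$$|C|-\|Q_1\|-\|Q_2\|+\|X_1\|+\|X_2\|<\ell.$$

*Proof.* Let $C_i$ be obtained from $C$ by replacing $Q_i$ with $X_i$, and let $C_{12}$ be obtained by making both replacements. All three are holes lighter than $C$, and $|C_{12}|\le|C_1|,|C_2|$. If $C_{12}$ is long, all three are therefore odd. This contradicts $|C|+|C_{12}|=|C_1|+|C_2|$. ∎

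**Lemma 3.2.** *Let $Z$ be an arc containing an arc $Q$ with a bypass $X$, where $\|Z\|-\|Q\|+\|X\|\ge\ell$. If $Z$ and $X$ are known, then $C$ can be found at no further cost.*

*Proof.* We may assume $\|\overline Z\|\ge2$. Delete every vertex that belongs to or has a neighbor in $Z^*\cup X^*$, except the ends of $Z$. The remaining graph contains $\overline Z$. If the lightest path between the ends of $Z$ in this graph were not $\overline Z$, it would be a bypass of $\overline Z$. Together with $X$, it would contradict Lemma 3.1. ∎

**Corollary 3.3.** *If $|C|\le2\ell+16$, or some arc of length at most $\ell+8$ has a bypass, then $C$ can be found at cost $2\ell+16$.*

*Proof.* In the first case, guess $C$. Otherwise let $Q$ be the arc and $X$ its bypass. Extend $Q$ by $\max\{0,\ell-\|X\|\}$ edges to an arc $Z$. Together $Z$ and $X$ have at most $\ell+8+\max\{\ell,\|X\|\}\le2\ell+16$ vertices. Guess them and use Lemma 3.2. ∎

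Until the end of Section 7 we assume:

> **(A)** $|C|>2\ell+16$, and no arc of length at most $\ell+8$ has a bypass.

A vertex $x\notin V(C)$ is *major* if its neighbors in $C$ do not all lie in an arc of length two. An *$x$-gap* is an arc of length at least two whose ends are its only vertices adjacent to $x$. If $x$ is major and $P$ is an $x$-gap, the two-edge path through $x$ is a bypass of $\overline P$. Hence $\|\overline P\|>\ell+8$, and $\|P\|$ is odd if $\|P\|\ge\ell-2$.

A *rung* is an induced path $Y=y_1\cdots y_k$, with $k\ge1$ and disjoint from $C$, for which there are disjoint arcs $A,B$ of length at most two such that:

- $y_1$ is adjacent to the ends of $A$, and $y_k$ is adjacent to the ends of $B$;
- every edge between $Y$ and $C$ joins $y_1$ to $A$ or $y_k$ to $B$; and
- the two arcs that join $A$ to $B$ and have no interior vertex in $A\cup B$ have length at least $k+2$.

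We call $A,B$ the *attachments* of $Y$, and the two arcs in the last condition its *sides*.

If $P$ is a side, then $Y$ is the interior of a bypass of $\overline P$. By (A), both sides thus have length at least $\ell+5$. Each side forms with $Y$ a long hole shorter than $C$, so **the length of each side has the parity of $k$**. Since $C$ is even, $\|A\|$ and $\|B\|$ have the same parity. We call $Y$ a *prism rung* if both equal one, and a *theta rung* if both are even.

A major vertex that is not a one-vertex rung is *wide*.

## 4 Prism rungs

Let $Y,Z$ be prism rungs whose attachments are four distinct edges. They *cross* if their attachments alternate around $C$. Deleting these four edges from $C$ leaves four arcs, possibly of length zero.

**Lemma 4.1.** *Let $Y,Z$ be anticomplete prism rungs with $k$ and $k'$ vertices and four distinct attachments, where $k+k'<|C|/2$. Then two of the four arcs pair the attachments of $Y$ with those of $Z$ and have total length at most $\ell-6$. If $Y,Z$ cross, this total length is also at most $k+k'-2$.*

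*Proof.* Let the four arcs be $R_1,\dots,R_4$ in cyclic order, with lengths $r_1,\dots,r_4$. The sum of these lengths is $|C|-4$.

Suppose $Y,Z$ do not cross. We may assume that $R_4$ is a side of $Y$ and $R_2$ is a side of $Z$. Then $r_1+r_3\equiv k+k'\pmod2$. So $R_1,Y,R_3,Z$ induce an even hole, of length $r_1+r_3+k+k'+2$. It is shorter than $C$ because $r_4\ge k+2$ and $r_2\ge k'+2$. Its length is therefore at most $\ell-2$, and $r_1+r_3\le\ell-6$.

Suppose they cross. We may assume $r_1+r_2+1\equiv k$ and $r_2+r_3+1\equiv k'\pmod2$. Thus $r_1+r_3$ and $r_2+r_4$ both have the parity of $k+k'$. The holes induced by $R_1,Y,R_3,Z$ and by $R_2,Y,R_4,Z$ are both even, and their lengths sum to $|C|+2(k+k')<2|C|$.

One of them, say the first, is shorter than $C$, and so has length at most $\ell-2$. The second then has length greater than $|C|-\ell>\ell$, and hence at least $|C|$. So the first also has length at most $2(k+k')$. Both bounds on $r_1+r_3$ follow. ∎

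A prism rung is *small* if it has fewer than $|C|/4$ vertices. Let $Y$ be a small prism rung with attachments $A,B$. Index the vertices of $C$ cyclically so that $A=c_0c_1$, and put
$$\Omega=c_{3-\ell}\cdots c_{\ell-3},\qquad U=\{c_i: i\text{ even},\ |i|\le\ell-4\}.$$
The *trap* of $Y$ is the set $D$ of vertices that lie in $Y$, have a neighbor in $V(Y)\cup U$, or are adjacent to both ends of $B$. Note that $D\cap V(C)\subseteq V(\Omega)\cup V(B)$.

**Lemma 4.2.** *Every small prism rung has a vertex in $D$.*

*Proof.* A small prism rung $Z$ that avoids $D$ is anticomplete to $Y$ and has neither $A$ nor $B$ as an attachment. By Lemma 4.1, it has an attachment $c_ic_{i+1}$ with $|i|\le\ell-5$. One end of this edge is in $U$, a contradiction. ∎

We use the trap through two operations.

**Setting the trap.** Suppose a small prism rung $Y$ is a lightest path of a known induced subgraph. Guess the ends of $Y$, the ends of $B$, the ends of $\Omega$, and the set $U$. This determines $D$ and costs $\ell+3$.

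**Applying the trap to $(H,J)$.** Here $H$ is a known induced subgraph containing $J$, and $J$ is either $C$ or an arc with known ends. We require that every two-edge subpath of $J$ is a lightest path of $H$.

Each unguessed vertex of $\Omega$ lies between two members of $U$. If it belongs to $J$ and is not an end of $J$, it is the middle vertex of the lightest path between those two members in $H$. So we can find $D\cap V(J)$ at no cost. We then delete $D\setminus V(J)$ from $H$. The resulting graph contains $J$. It contains no small prism rung, by Lemma 4.2 and because rungs are disjoint from $C$.

The algorithm sets at most one trap, though it may apply it several times. **The costs stated in Sections 5–7 exclude the cost of setting the trap.**

## 5 Path-cleaning

Let $P$ be an arc, let $X$ be a bypass of $\overline P$, and let $I$ be an arc within $P^*$ such that
$$\|X\|+\|P\|-\|I\|\ge\ell.$$
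Let $H$ be an induced subgraph containing $I$ such that $V(H)\setminus V(I)$ is anticomplete to $X^*\cup(V(P)\setminus V(I))$. We call $(H,I)$ a *corridor*; the paths $P$ and $X$ are understood to be part of it.

A *link* of the corridor is an induced path $y_1\cdots y_k$ of $H$, with $k\ge1$ and disjoint from $C$, such that:

- $y_1$ is its unique vertex with a neighbor in $P$;
- $y_k$ is its unique vertex with a neighbor in $\overline P^{\,*}$; and
- every neighbor of $y_1$ in $I$ has distance at least $k-1$ along $I$ from both ends of $I$.

All neighbors of $y_1$ in $P$ necessarily lie in $I$. The corridor is *safe* if, for every link, either the link or its last vertex $y_k$ is a prism rung. Deleting vertices outside $I$ from a safe corridor leaves a safe corridor.

**Lemma 5.1.** *Let $(H,I)$ be a corridor, and let $R$ be a subpath of $I$ with ends $u,v$. Suppose that $\|R\|\le2$, or that $u$ has distance at least $\|R\|$ along $I$ from both ends of $I$. If the lightest $uv$-path $S$ of $H$ differs from $R$, then some subpath of $S$ is a link with fewer than $\|R\|$ vertices.*

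*Proof.*

(1) *No path of $H$ that has ends in $I$ and is anticomplete to $\overline P^{\,*}$ is lighter than the subpath of $I$ with the same ends.*

Otherwise, substitute it for that subpath in $P$. The vertices of the resulting walk contain an induced path $P'$ between the ends of $P$ that is lighter than $P$. This is a bypass of $P$, and its interior is anticomplete to $X^*$. The vertices of $P$ outside $I$ have no neighbors in $V(H)\setminus V(I)$, so $P'$ contains every edge of $P$ outside $I$. Hence $\|X\|+\|P'\|\ge\ell$, contrary to Lemma 3.1. This proves (1).

By (1), $S$ is not anticomplete to $\overline P^{\,*}$, although its ends are. Traverse $S$ from $u$, and let $y_k$ be the first vertex with a neighbor in $\overline P^{\,*}$. Let $y_1$ be the last vertex, up to and including $y_k$, with a neighbor in $I$. Let $Y=y_1\cdots y_k$ be the subpath between them.

No vertex of $S$ up to $y_k$ lies in $\overline P^{\,*}$. Also $y_k\notin V(I)$, and by the choice of $y_1$ no other vertex of $Y$ lies in $I$. Thus $Y$ is disjoint from $C$ and satisfies the first two conditions for a link.

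Let $d\ge1$ be the distance along $S$ from $u$ to $y_1$. Since $y_k\ne v$, we have $d+k\le\|S\|\le\|R\|$, so $k<\|R\|$. If $k=1$, the third condition is trivial.

Suppose $k\ge2$, so that $\|R\|>2$. Let $p$ be a neighbor of $y_1$ in $I$. The walk that follows $S$ from $u$ to $y_1$ and then steps to $p$ is anticomplete to $\overline P^{\,*}$. By (1), the distance from $u$ to $p$ along $I$ is at most $d+1\le\|R\|-k+1$. The hypothesis on $u$ now gives the third condition. ∎

**Theorem 5.2.** *Let $(H,I)$ be a safe corridor. If $H$ and the ends of $I$ are known, then $I$ can be found at cost $3$.*

*Proof.* We may assume $\|I\|\ge2$. Every two-edge subpath of $I$ is a lightest path of $H$. Otherwise Lemma 5.1 gives a one-vertex link with two neighbors at distance two on $C$, and such a vertex is not a prism rung. So a trap can be applied to $(H,I)$.

Let $r=\lceil\|I\|/4\rceil$. Guess the vertex at distance $r$ along $I$ from each end, and a vertex midway between these two. They divide $I$ into four arcs of length at most $r$, each satisfying the hypothesis of Lemma 5.1. If all four are lightest paths of $H$, we compute them and are done.

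Otherwise some link with at most $r-1<|C|/4$ vertices is a lightest path of $H$. Since the corridor is safe, some small prism rung is a lightest path of $H$. Use it to set the trap, unless the trap has already been set, and then apply the trap to $(H,I)$. The new corridor is safe and contains no small prism rung. By Lemma 5.1, all four arcs are now lightest paths. ∎

## 6 Finding a clean shortest long even hole

We first show that a theta rung, together with a little information about $C$, determines the rest of $C$.

**Theorem 6.1.** *Let $X$ be a theta rung with $m$ vertices and attachments $A,B$, and let $\rho=\max\{\ell,m+2\}$. Suppose we know $X$ and all vertices within distance $\rho$ of $A$ or distance two of $B$ along $C$. Then $C$ can be found at cost $6$.*

*Proof.* Let the sides be $P=p_0\cdots p_L$ and $Q=q_0\cdots q_M$, both directed from $A$ to $B$. We write $P[i,j]$ for $p_i\cdots p_j$, and similarly for $Q$. Recall that $L\equiv M\equiv m\pmod2$.

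A side of length at most $\rho+2$ is already known. If both sides are that short, we know $C$. If only one is, say $Q$, then Lemma 3.2 applies to the arc $\overline P\cup P[0,\rho]$ and the bypass of $\overline P$ through $X$. So assume $L,M>\rho+2$, and let
$$K=V(X)\cup V(A)\cup V(B)\cup\{p_i,q_i:i<\rho\}\cup\{p_{L-1},q_{M-1}\}.$$
Obtain $H$ from $G$ by deleting every vertex that belongs to or has a neighbor in $K$, except $p_\rho$ and $p_{L-2}$. Then $(H,P[\rho,L-2])$ is a corridor.

(1) *Every link $Y=y_1\cdots y_k$ of this corridor is a prism rung.*

Let $p_\alpha,p_{L-\beta}$ be the first and last neighbors of $y_1$ in $P$. Let $q_\gamma,q_{M-\delta}$ be the first and last neighbors of $y_k$ in $Q$. Since $Y$ is a link anticomplete to $K$,
$$\alpha\ge\rho+k-1,\qquad\beta\ge k+1,\qquad\gamma\ge\rho,\qquad\delta\ge2.$$
We have the following three long holes.

| Induced by | Length |
|---|---|
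| $P[0,\alpha],\ Y,\ Q[0,\gamma],\ A$ | $\alpha+\gamma+\Vert A\Vert+k+1$ |
| $P[0,\alpha],\ Y,\ Q[M-\delta,M],\ X$ | $\alpha+\delta+k+m+2$ |
| $P[L-\beta,L],\ Y,\ Q[0,\gamma],\ X$ | $\beta+\gamma+k+m+2$ |

Each is shorter than $C$, because $|C|\ge\alpha+\beta+\gamma+\delta+\|A\|$ and $\rho\ge m+2$. So all three are odd. As $\|A\|$ is even, both $\alpha+\beta+m$ and $\gamma+\delta+m$ are odd. Therefore $L-\alpha-\beta$ and $M-\gamma-\delta$ are odd.

If $L-\alpha-\beta\ge3$, then $P[0,\alpha],y_1,P[L-\beta,L],X$ induce a long even hole shorter than $C$, which is impossible. Thus $L-\alpha-\beta=1$. The same argument with $y_k$ and $Q$ gives $M-\gamma-\delta=1$. So $Y$ attaches to two edges of $C$, and both arcs between these edges have length at least $k+2$. This proves (1).

The corridor is therefore safe, and by symmetry so is the corresponding corridor for $Q$. Two uses of Theorem 5.2 complete the proof. ∎

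**Corollary 6.2.** *If some theta rung has fewer than $\ell$ vertices, then $C$ can be found at cost $3\ell+17$.*

*Proof.* Here $\rho\le\ell+1$. Guess the rung, at most $2\ell+5$ vertices near $A$, and at most $7$ vertices near $B$. With Theorem 6.1, the total is at most $(\ell-1)+(2\ell+5)+7+6$. ∎

Until the end of Section 7 we also assume:

> **(B)** Every theta rung has at least $\ell$ vertices.

In particular, every major vertex is either wide or a small prism rung.

**Theorem 6.3.** *If we know an induced subgraph $H$ that contains $C$ and has no wide vertex, then $C$ can be found at cost $14$.*

*Proof.* Every two-edge arc is a lightest path of $H$. Indeed, the middle vertex of a lighter path has two neighbors at distance two on $C$. It is not a prism rung, so it is not major, and substituting it into $C$ gives a lighter long even hole.

Thus a trap can be applied to $(H,C)$. If the trap has been set, apply it. If it has not been set and $H$ has a major vertex, set it with that vertex and apply it. In either case we may now assume that $H$ has no major vertex.

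Among the lightest paths of $H$ that have both ends in $C$ and are not arcs, choose $X=u\,x_1\cdots x_k\,v$ of least weight, if there is one. This choice gives:

(1) *If two vertices of $C$ have distance at most $k$ in $H$, then the lightest path between them is an arc.*

If $X$ does not exist, or if $|C|\le14k$, then fourteen evenly spaced vertices divide $C$ into lightest paths of $H$, and we guess them. So assume $|C|>14k$. Every arc of length at most $k$ is then a lightest path of $H$.

The interior of $X$ avoids $C$, since otherwise (1) would make $X$ a union of two arcs. Also $k\ge2$, because $H$ has no major vertex and two-edge arcs are lightest. Let $Q$ be a shortest arc between $u$ and $v$.

(2) *If $1<i<k$ and $x_i$ has a neighbor $c$ in $C$, then $\|Q\|\le k+3$ and $c$ is within distance one of $Q$ along $C$.*

By (1), $d_C(u,c)\le i+1$ and $d_C(c,v)\le k-i+2$. Hence
$$\|Q\|\le d_C(u,c)+d_C(c,v)\le k+3\le\|Q\|+2.$$
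If $c$ had distance at least two from $Q$, this sum would be at least $\min\{\|Q\|+4,\|\overline Q\|\}>k+3$. This proves (2).

Suppose first that $\|Q\|\le k+5$. Extend $Q$ by two edges at each end to an arc $Q'$. By (2), and because $x_1,x_k$ are not major, $Q'$ contains every neighbor of $X^*$ in $C$. So the lightest path $X'$ between the ends of $Q'$ in $G[V(Q')\cup V(X)]$ is a bypass of $Q'$.

By (A), $k\ge\ell$. Since $X$ is a shortest path of $H$, we have $\|X'\|\ge k-3\ge\ell-3$. Extend $Q'$ by three more edges to an arc $Z$. As $\|Z\|\le k+12\le4k$, five guesses determine $Z$. Guessing $u,v$ then determines $X$ and $X'$, and Lemma 3.2 yields $C$.

Now suppose $\|Q\|\ge k+6$. By (2), only $x_1$ and $x_k$ among the vertices of $X^*$ have neighbors in $C$. Neither is major, so $x_1\cdots x_k$ is a rung; its sides have length at least $\|Q\|-4\ge k+2$.

If it is a prism rung, it is small, so the trap has not yet been set. Set the trap with this rung, apply it, and choose $X$ afresh. This happens at most once and needs no other guesses.

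Otherwise it is a theta rung, and $k\ge\ell$ by (B). The vertices of $C$ required by Theorem 6.1 lie within distance $k+4\le2k$ of $u$, or within distance $4\le k$ of $v$. We find them, and $X$, by guessing $u$, $v$, two vertices on each side of $u$, and one on each side of $v$. The total cost is $8+6=14$. ∎

## 7 Cleaning a shortest long even hole

Put $s=\ell-3$. Let $x$ be wide, and let $P=p_0\cdots p_L$ be an $x$-gap with $L\ge2s$. Write $Q=\overline P=q_0\cdots q_M$, where $q_0=p_0$ and $q_M=p_L$. Since $2s\ge\ell-2$, the length $L$ is odd, and so $L\ge3$. The vertex $x$ has a neighbor in $Q[2,M-2]$, since otherwise it would be a rung.

Let $I=P[s,L-s]$. Obtain $H$ from $G$ by deleting every vertex, other than the ends of $I$, that belongs to or has a neighbor in
$$\{x,q_1,q_{M-1}\}\cup(V(P)\setminus V(I)).$$
As $2+2s\ge\ell$, the pair $(H,I)$ is a corridor. We call it the *corridor of $(x,P)$*. Given $x$, we can find $H$ and the ends of $I$ at cost $2s+4$.

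**Lemma 7.1.** *Let $Y=y_1\cdots y_k$ be a link of the corridor of $(x,P)$.*

*(i) The neighbors of $y_1$ in $P$ are exactly two adjacent vertices.*

*(ii) If $y_k$ is not wide, then $Y$ or $y_k$ is a prism rung.*

*(iii) Suppose $x$ is adjacent to $q_{M-1}$, and let $j<M-1$ be maximum such that $x$ is adjacent to $q_j$. Then $y_k$ has no neighbor in $Q[j+1,M-1]$. The symmetric statement holds at the other end of $P$.*

*Proof.* Let $p_\alpha,p_{L-\beta}$ be the first and last neighbors of $y_1$ in $P$. Then $\alpha,\beta\ge s+k-1\ge k$.

(i) The vertices $x$ and $y_k$ are non-adjacent, and both have neighbors in $Q[2,M-2]$. So they are joined by an induced path $T$ with interior in that arc, and $2\le\|T\|\le M-2$. The paths $P[0,\alpha],Y,T$ induce a hole of length $\alpha+k+1+\|T\|$. It is long, and it is shorter than $C$ because $\alpha+k\le L$. Hence it is odd. The same holds with $\beta$ in place of $\alpha$, so $\alpha\equiv\beta\pmod2$.

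It follows that $L-\alpha-\beta$ is odd. If it is at least three, then $x,P[0,\alpha],y_1,P[L-\beta,L]$ induce a long even hole shorter than $C$. So it equals one.

(ii) If $y_k$ is major and not wide, it is a prism rung by (B). If it is not major, then $k\ge2$ and its neighbors in $C$ lie in a subpath of $Q[2,M-2]$ of length at most two. Then $Y$ is a rung, with sides of length at least $\alpha+2$ and $\beta+2$. By (i), it is a prism rung.

(iii) Note that $j\ge2$. Let $q_{M-\delta}$ be the last neighbor of $y_k$ in $Q$, so $\delta\ge2$, and suppose $M-\delta>j$. Then $|C|=\alpha+\beta+1+M\ge\alpha+\beta+\delta+4$. We have the following two holes.

| Induced by | Length |
|---|---|
| $P[L-\beta,L],\ Q[M-\delta,M],\ Y$ | $\beta+\delta+k+1$ |
| $x,\ P[0,\alpha],\ Y,\ Q[M-\delta,M-1]$ | $\alpha+\delta+k+2$ |

Both are long, and both are shorter than $C$ because $\alpha,\beta\ge k$. Since $\alpha\equiv\beta\pmod2$, one of them is even, a contradiction. ∎

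To *locate* an arc is to find it together with the two vertices of $C$ that lie outside it and have a neighbor in it. An arc of length at most $2s$ can be located at cost $2s+3$. If $x$ is known and the corridor of $(x,P)$ is safe, then Theorem 5.2 locates $P$ at cost $2s+7$. Once an arc is located, we can delete exactly those vertices outside $C$ that have a neighbor in it.

**Theorem 7.2.** *At cost $3\ell+5$ we can find an induced subgraph that contains $C$ and has no wide vertex.*

*Proof.* It suffices to locate an arc in which every wide vertex has a neighbor. If no wide vertex has a gap of length at least $2s$, any arc of length $2s$ will do.

Otherwise choose a wide vertex $x$ and an $x$-gap $P$ with $\|P\|$ maximum, and keep the notation above. Every wide vertex has a neighbor in $P$, since otherwise it would have a longer gap. We will locate $P$.

Let $F$ be the set of wide vertices whose neighbors in $P$ are exactly two adjacent vertices.

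(1) *If the last vertex of a link of the corridor of $(x,P)$ is wide, then that vertex belongs to $F$.*

It has a neighbor in $P$, so it is also the first vertex of the link, and Lemma 7.1(i) applies. This proves (1).

If $F=\emptyset$, then (1) and Lemma 7.1(ii) show that the corridor is safe. We guess $x$ and locate $P$, at total cost $2s+8$.

So assume $F\ne\emptyset$. For $z\in F$, let $q_{\gamma(z)}$ and $q_{M-\delta(z)}$ be its first and last neighbors in $Q^*$. Choose $y\in F$ to maximize $\gamma(y)$ and, subject to that, $\delta(y)$. Let $p_e,p_{e+1}$ be its neighbors in $P$, and put
$$R=Q[0,\gamma(y)]\cup P[0,e],\qquad R'=P[e+1,L]\cup Q[M-\delta(y),M].$$
Each of these arcs is a $y$-gap if its length is at least two.

(2) *If $S\in\{R,R'\}$ has length at least $2s$, then the corridor of $(y,S)$ is safe.*

Otherwise, by Lemma 7.1(ii), some link has a wide last vertex $z$. Let $S'$ be the other of $R,R'$. Since $y$ is adjacent to both $p_e$ and $p_{e+1}$, Lemma 7.1(iii) applies to $(y,S)$. It shows that $z$ has no neighbor in $S'$, except possibly the end of $S'$ that lies in $Q^*$.

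But $z$ has a neighbor in $P$, so it has one in $S$. The link therefore consists of $z$ alone. By Lemma 7.1(i), its neighbors in $S$ are exactly two adjacent vertices. If these are not both in $P$, then the only neighbor of $z$ in $P$ is an end of $P$, and $z$ has a gap longer than $P$. So both are in $P$, and $z\in F$.

If $S=R$, then $\gamma(z)>\gamma(y)$. If $S=R'$, then $\gamma(z)\ge\gamma(y)$ and $\delta(z)>\delta(y)$. Both contradict the choice of $y$. This proves (2).

By (2), we can guess $y$ and locate either one of $R,R'$, at total cost $2s+8$.

If $e<s$, locate $R'$, and guess $q_1$ and the vertices $p_i$ with $i<e$. This locates $P$ at total cost at most $3s+8$.

If $e\ge s$, locate $R$, which contains $q_1,p_0,\dots,p_s$. At cost $s+3$, guess $x$, $p_{L-s},\dots,p_L$ and $q_{M-1}$. We can now construct the corridor of $(x,P)$. Delete from it all vertices outside $C$ with a neighbor in $R$. By the choice of $y$, this removes every member of $F$. The remaining corridor is safe by (1) and Lemma 7.1(ii), so Theorem 5.2 locates $P$. The total cost is
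$$(2s+8)+(s+3)+3=3\ell+5.\qquad∎$$

## 8 The algorithm

We now prove Theorem 2.1, taking its two bounds in turn.

### 8.1 The exponent $4\ell+25$

Run each of the following procedures with every possible sequence of guesses.

- Corollary 3.3, which finds $C$ at cost $2\ell+16$ if (A) fails.
- Corollary 6.2, which finds $C$ at cost $3\ell+17$ if (A) holds and (B) fails.
- Theorem 7.2 followed by Theorem 6.3, which find $C$ at cost $3\ell+19$ if both hold.

Discard a run if one of its steps cannot be carried out, or if its result is not a long even hole. Output a shortest hole produced by the remaining runs. If no run remains, report that $G$ has no long even hole.

Every hole kept has been checked directly. If $G$ has a long even hole, then some run produces $C$, which is a shortest one. So the output is correct.

Including the trap, a run guesses at most $(3\ell+19)+(\ell+3)=4\ell+22$ vertices. Each run takes time $\mathcal O(|G|^3)$, so the total time is $\mathcal O(|G|^{4\ell+25})$.

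### 8.2 A cheaper trap

For the second bound, it suffices to replace the cost $\ell+3$ by $\ell/4+\mathcal O(\sqrt\ell)$. Assume (A), and put $t=\lceil\sqrt\ell\,\rceil$. Call a prism rung *tiny* if it has at most $t$ vertices. Since $2t<|C|/2$, any two tiny prism rungs meet the size condition of Lemma 4.1.

We make the following preparation before distinguishing whether (B) holds.

(1) *At cost $\ell/4+\mathcal O(t)$, we can delete some vertices outside $C$ and find a set $U_0$ in which every remaining tiny prism rung has a neighbor. Either $U_0=\emptyset$, or $U_0=\{\omega_1,\omega_3,\dots,\omega_{2h-1}\}$ for an arc $\omega_0\cdots\omega_{2h}$ with known ends.*

To *isolate* a tiny prism rung $Y$, guess $Y$ and all vertices within distance $2t$ of its attachments along $C$. Then delete $Y$, together with every vertex outside $C$ that has a neighbor in $Y$ or a neighbor on $C$ at distance less than $2t$ from an attachment. This costs $\mathcal O(t)$. Any tiny prism rung that survives is anticomplete to $Y$ and shares no attachment with it. By Lemma 4.1, it does not cross $Y$.

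If at any stage no tiny prism rung remains, take $U_0=\emptyset$. Otherwise, choose a tiny prism rung $Y$ and a side $\Gamma$ of it with $\|\Gamma\|$ minimum, and isolate $Y$. By the choice of $\Gamma$, each surviving tiny prism rung $Z$ has both attachments in the other side of $Y$. Let $\sigma(Z)$ be the total length of the two arcs that pair the attachments of $Y$ with those of $Z$. By Lemma 4.1, $\sigma(Z)<\ell$.

Choose $Z$ with $\sigma(Z)$ maximum, call its two arcs $R,R'$, and isolate $Z$. Let $Z'$ be a tiny prism rung that still survives, so $Z'$ does not cross $Z$. Its attachments cannot both lie in the side of $Z$ that avoids $\Gamma$, as then $\sigma(Z')>\sigma(Z)$. They cannot both lie in $R$, or both in $R'$, as then $\sigma(Z')$ would exceed the length of that side, which is more than $\ell$.

So $Z'$ has one attachment in $R$ and one in $R'$. The shorter of these arcs has length less than $\ell/2$. Extend it by at most one edge to make its length even, and guess its ends and the alternate vertices $U_0$. This proves (1).

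Replace $G$ by the graph that remains. This preserves both $C$ and (A). The set $D_0$ of vertices with a neighbor in $U_0$ can be applied in exactly the same way as a trap. We apply it at the start of every use of Theorem 5.2 or Theorem 6.3. The graph $H$ in those theorems then has no tiny prism rung.

(2) *After this change, setting the trap costs $\mathcal O(t)$.*

We need only find $\Omega$, which has fewer than $2\ell$ edges, at cost $\mathcal O(t)$.

First suppose the trap is set directly in the proof of Theorem 6.3. There $H$ now has no major vertex, so the trap is set with the rung $x_1\cdots x_k$, where $k>t$. All arcs of length at most $k$ are lightest paths of $H$. It suffices to guess the ends and every $t$th vertex of $\Omega$.

Next consider a safe corridor $(H,I)$ with no tiny prism rung. By Lemma 5.1, a subpath of $I$ is a lightest path of $H$ if it has length at most $t$ and lies at distance at least $t$ from the ends of $I$. Hence any subpath of $I$ of length at most $2\ell$ can be found at cost $\mathcal O(t)$.

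If the trap is set in such a corridor, the rung used is a whole link, because one-vertex prism rungs are tiny. We take $A$ to be its attachment in $I$. There are two kinds of corridor to consider.

- In the corridors of Section 7, $\Omega$ lies within the gap, because $s=\ell-3$. The part of the gap outside $I$ is known.
- In Theorem 6.1, both corridors are available from the start, and $D_0$ can be applied to both. Every vertex of $C$ outside their two arcs is known.

In either case $\Omega$ consists of known vertices and at most four subpaths that can each be found at cost $\mathcal O(t)$. This proves (2).

A run now guesses at most $3\ell+\ell/4+\mathcal O(\sqrt\ell)$ vertices and still takes time $\mathcal O(|G|^3)$. For each $\ell$ we use whichever version has the smaller exponent. This completes the proof of Theorem 2.1. ∎
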